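# Exact additivity of the Holevo information for approximately entanglement-breaking, Hadamard, and covariant channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leditzky, Kaur, Datta, and Wilde showed that the classical capacity of a channel exceeds its Holevo information by at most $O(\varepsilon\log(1/\varepsilon))$ if the channel is $\varepsilon$-close in diamond distance to an entanglement-breaking, Hadamard, or depolarizing channel. We prove that the excess is exactly zero once $\varepsilon\le e^{-\mathrm{poly}(d)}$, where $d$ is the input dimension. The Holevo information is then strongly additive. The threshold depends neither on the output dimension nor on the approximating channel, and a known counterexample shows that it has to be exponentially small in $d$. Around depolarizing channels of fixed noise strength and around non-degenerate entanglement-breaking channels, an inverse-polynomial threshold suffices. A neighborhood theorem of this kind was previously known around reversible channels. Our proof rescales the Schmidt coefficients of an input state and controls the change in output entropy with Heinävaara's tracial joint spectral measure.

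## I. Introduction

The classical capacity of a quantum channel $\mathcal N\colon A\to B$ is $C(\mathcal N)=\lim_n\frac1n\chi(\mathcal N^{\otimes n})$, where $\chi$ is the Holevo information [1]. In general the limit cannot be dropped [2]. It can be dropped if $\chi$ is *strongly additive* for $\mathcal N$, meaning that $\chi(\mathcal N\otimes\mathcal N')=\chi(\mathcal N)+\chi(\mathcal N')$ for all channels $\mathcal N'$. The classic examples in arbitrary dimension are entanglement-breaking [3], Hadamard [4], and depolarizing channels [5].

Each of these properties can be destroyed by an arbitrarily small perturbation. Leditzky et al. [6] therefore introduced parameters measuring the distance $\varepsilon$ of a channel from each class. Using a continuity bound of Shirokov [7], they proved
$$C(\mathcal N)\le\chi(\mathcal N)+3\varepsilon\log|B|+2g(\varepsilon),\tag{1}$$
where $g(\varepsilon)=(1+\varepsilon)\log(1+\varepsilon)-\varepsilon\log\varepsilon$.

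Strong additivity has since been established for amplitude damping [8], for all qubit channels and phase-covariant channels [9, 10], for channels with a qubit output or environment [11], and for channels with a qubit input [12]. These results settle the examples studied in [6]. They rely on a symmetry or on a rank being at most two, so they do not apply to generic perturbations in higher dimensions.

The work closest to ours is that of Zhang and Fang [13]. They proved strong additivity for all channels with recovery error at most $2^{-bd}$, where $d=|A|$ and $b$ is a constant. For large $d$ they also found a channel within distance $2^{-d/1000}$ of the identity with $\chi(\mathcal N^{\otimes2})>2\chi(\mathcal N)$. Their positive result concerns the neighborhood of reversible channels, which are the Hadamard channels with a constant complement.

### A. Main results and organization of the paper

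We show that the error term in (1) vanishes in a uniform neighborhood of all three classes, at every noise level. The four parameters below are those of [6] and are recalled in Section II.

**Theorem I.1.** *There is a universal constant $c$ with the following property. Let $\mathcal N$ have input dimension $d\ge2$, and suppose that one of*
$$\mathrm{EB}(\mathcal N),\qquad \mathrm{Had}(\mathcal N),\qquad \mathrm{Had}_{\deg}(\mathcal N),\qquad \mathrm{cov}(\mathcal N)$$
*is at most $\exp(-d^{c})$. Then $\chi(\mathcal N\otimes\mathcal N')=\chi(\mathcal N)+\chi(\mathcal N')$ for every channel $\mathcal N'$. In particular, $C(\mathcal N)=\chi(\mathcal N)$.*

Near reversible channels, the radius of [13] is larger than ours. What Theorem I.1 adds is that the center of the neighborhood may be any entanglement-breaking, Hadamard, or depolarizing channel. For many centers we obtain an inverse-polynomial radius (Propositions IV.1 and IV.4), which by [13] is impossible at the identity.

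The main tool is a stability theorem (Theorem III.1) that removes a small additive error from an additivity inequality. Continuity cannot do this, because all terms of the inequality may be much smaller than the error. We instead rescale the input until the error becomes negligible. This is related in spirit to the local additivity theorem of Gour and Friedland [14], but we need estimates that are uniform in the partner channel and in the input.

Section II fixes notation. Section III proves the stability theorem from three lemmas, and Section IV applies it to the three classes. Section V gives examples, and Section VI lists open problems. The lemmas are proved in the appendices.

## II. Preliminaries

All systems are finite-dimensional, and logarithms are natural. We write $c$ for positive universal constants, and $x\lesssim y$ for $x\le cy$. The letter $K$ denotes a quantity of the form $d^{c}$. Both $c$ and $K$ may change from line to line. The function $\vartheta(x)=x\log(2+1/x)$ is increasing and satisfies $\vartheta(kx)\le k\vartheta(x)$ for $k\ge1$.

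### A. Quantum channels and approximation parameters

The distance between two channels is $\frac12\|\mathcal N-\mathcal M\|_\diamond$, and $\mathcal N_c$ denotes a complementary channel. A channel is entanglement-breaking if it is a measurement followed by a state preparation. It is Hadamard if its complement is entanglement-breaking. The depolarizing channels are
$$\mathcal D_p(\rho)=(1-p)\rho+p\operatorname{Tr}(\rho)\,\mathbb 1/d,\qquad 0\le p\le d^2/(d^2-1).$$

Following [6], we use four parameters.

- $\mathrm{EB}(\mathcal N)$ is the distance from $\mathcal N$ to the entanglement-breaking channels.
- $\mathrm{Had}(\mathcal N)$ is the distance from $\mathcal N$ to the Hadamard channels.
- $\mathrm{Had}_{\deg}(\mathcal N)$ is the least distance from $\mathcal N_c$ to $\mathcal E\circ\mathcal N$, with $\mathcal E$ entanglement-breaking.
- For $|B|=d$, $\mathrm{cov}(\mathcal N)$ is the distance from $\mathcal N$ to its twirl over a unitary two-design. This twirl is a depolarizing channel.

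The Pauli covariance parameter of [6] concerns only qubit channels, which are covered by [9].

### B. Holevo information and the additivity gap

Let
$$\hat S_{\mathcal N}(\rho)=\min\sum_xp_xS(\mathcal N(\psi_x)),\qquad \chi_{\mathcal N}(\rho)=S(\mathcal N(\rho))-\hat S_{\mathcal N}(\rho),$$
where the minimum is over pure-state ensembles with average $\rho$. Then $\chi(\mathcal N)=\max_\rho\chi_{\mathcal N}(\rho)$. We extend both functions homogeneously to positive operators. The function $\hat S_{\mathcal N}$ is then subadditive. The function $\chi_{\mathcal N}$ is superadditive and nonnegative, and hence monotone.

For a second channel $\mathcal N'\colon A'\to B'$ and a pure state $\Psi_{AA'}$, define the *gap*
$$\begin{aligned}\Gamma(\Psi)&=S\big((\mathcal N\otimes\mathcal N')(\Psi)\big)-\hat S_{\mathcal N}(\Psi_A)-\hat S_{\mathcal N'}(\Psi_{A'})\\&=\chi_{\mathcal N}(\Psi_A)+\chi_{\mathcal N'}(\Psi_{A'})-I(B;B').\end{aligned}\tag{2}$$
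We write $\Gamma_{\mathcal N}$ when the first channel varies. The gap is unchanged if both channels are replaced by their complements.

We say that $\mathcal N$ has *property (SA)* if $\Gamma\ge0$ for all $\mathcal N'$ and $\Psi$. This is strong superadditivity of the entanglement of formation on the range of the Stinespring isometry [15]; see also [13, Proposition 2.1]. By convexity, (SA) gives
$$\hat S_{\mathcal N\otimes\mathcal N'}(\rho)\ge\hat S_{\mathcal N}(\rho_A)+\hat S_{\mathcal N'}(\rho_{A'})$$
for all states $\rho_{AA'}$. Together with subadditivity of entropy, this implies strong additivity of $\chi$. It therefore suffices to prove (SA).

**Lemma II.1.** *If $\mathcal N$ and $\mathcal M$ have distance at most $\varepsilon$, then $\chi_{\mathcal N}(\Psi_A)$ and $I(B;B')$ each change by at most $\delta(\varepsilon)=2\varepsilon\log d+2g(\varepsilon)$ when $\mathcal N$ is replaced by $\mathcal M$.*

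*Proof.* We use the Alicki–Fannes–Winter argument [7, 16]. We may assume $|A'|\le d$. For a state $\tau_{BA'}$, let $f(\tau)$ be the mutual information after $\mathcal N'$ is applied. Then $0\le f\le2\log d$, and on a binary mixture $f$ differs from its average by at most the binary entropy.

Two states at trace distance $\varepsilon$ satisfy $\tau+\varepsilon\tau_-=\tau'+\varepsilon\tau_+$ for some states $\tau_\pm$. Evaluating $f$ on this operator, after normalization, gives $|f(\tau)-f(\tau')|\le\delta(\varepsilon)$. Finally, $\chi_{\mathcal N}(\Psi_A)$ is the supremum of $I(B;B')$ over measurement channels $\mathcal N'$. ∎

## III. From approximate to exact additivity

In this section $\mathcal N$ and $\mathcal N'$ are fixed, and $0<\gamma\le1$.

**Theorem III.1.** *There is a universal constant $c_0$ such that the following holds for $\delta\le\exp(-(d/\gamma)^{c_0})$. If $\Gamma(\Psi)\ge\gamma\chi_{\mathcal N}(\Psi_A)-\delta$ for all pure states $\Psi$, then $\Gamma(\Psi)\ge0$ for all pure states $\Psi$.*

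A stronger hypothesis allows a much larger error. Let $\lambda_2(\Psi)$ be the second largest eigenvalue of $\Psi_A$.

**Proposition III.2.** *There is a universal constant $c_1>0$ such that the same conclusion holds if $\Gamma(\Psi)\ge\gamma\lambda_2(\Psi)-\delta$ for all pure states $\Psi$, with $\delta\le c_1(\gamma/d)^{13}$.*

### A. Rescaling the Schmidt coefficients

For matrices $U,W$ that are orthonormal in the Hilbert–Schmidt inner product, put $\sigma=\frac12(UU^\dagger+WW^\dagger)$ and
$$a(U,W)=\max_{|x|^2+|y|^2=1}D\big((xU+yW)(xU+yW)^\dagger\,\big\|\,\sigma\big)\le\log2,$$
where $x,y\in\mathbb C$. For a differentiable function $h$, put
$$q_h(z)=\frac{h(z)-h(0)-zh'(0)}{z^2}.$$
The first lemma compares the effect of a very small admixture on the entropy with that of a moderately small one.

**Lemma III.3.** *There is a universal $r_0>0$ such that the following holds. Let $U,W$ be orthonormal, and let*
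$$e(z)=(1+z^2)\,S\!\left(\frac{(U+zW)(U+zW)^\dagger}{1+z^2}\right),\qquad z\in\mathbb R.$$
*For $r\le r_0$ and $0<\eta\le r^2$, there is a $z$ with $r^2\le|z|\le r$ and*
$$q_e(\eta)\ge q_e(z)-c\,r^{1/3}\vartheta(a(U,W)).$$

Fix Schmidt bases of an input state, with at most $d$ indices. Viewing the Stinespring images of the basis vectors as matrices gives orthonormal families $\{X_i\}$ and $\{Y_i\}$ with
$$\mathcal N(|i\rangle\langle k|)=X_iX_k^\dagger,\qquad \mathcal N'(|i\rangle\langle k|)=Y_iY_k^\dagger.$$
Put $Z_i=X_i\otimes Y_i$ and $Z(t)=\sum_it_iZ_i$. The input $\sum_it_i|ii\rangle$ has output $Z(t)Z(t)^\dagger$.

We allow unnormalized real vectors $t$, write $\Gamma(t)=|t|^2\,\Gamma(t/|t|)$, and call $\lambda_i=t_i^2$ the *weights*. Define $a_{ik}=a(X_i,X_k)$, $a'_{ik}=a(Y_i,Y_k)$, and
$$\varphi(t)=\max_{i\ne k}\min(\lambda_i,\lambda_k)\,a_{ik},\qquad \varphi'(t)=\max_{i\ne k}\min(\lambda_i,\lambda_k)\,a'_{ik}.$$
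The marginal $\operatorname{diag}\lambda$ dominates $\min(\lambda_i,\lambda_k)$ times the projector onto $\operatorname{span}\{|i\rangle,|k\rangle\}$. Splitting this projector into two orthogonal pure states gives
$$\chi_{\mathcal N}(\operatorname{diag}\lambda)\ge\varphi(t),\qquad\chi_{\mathcal N'}(\operatorname{diag}\lambda)\ge\varphi'(t).\tag{3}$$

For a set $T$ of indices, let $t_T$ be the restriction of $t$ to $T$, and put
$$n=|t_T|^2,\quad m=|t_{T^c}|^2,\quad U=Z(t_T)/\sqrt n,\quad W=Z(t_{T^c})/\sqrt m.$$
Suppose that $0<m\le r^4n$. Apply Lemma III.3 with $\eta=\sqrt{m/n}$, and set $s=\eta/z$ and $t'=s\,t_T+t_{T^c}$. Then $|s|\le1$ and
$$r^4s^2n\le m\le r^2s^2n.\tag{4}$$
The homogeneous output entropies of $t$, $t_T$, and $t'$ are $ne(\eta)$, $ne(0)$, and $ns^2e(z)$. Each marginal of $t$ is that of $t'$ plus $1-s^2$ times that of $t_T$. Subadditivity of $\hat S$ therefore gives
$$\Gamma(t)\ge\Gamma(t')+(1-s^2)\Gamma(t_T)-2\sqrt{nm}\,|e'(0)|-c\,r^{1/3}m\,\vartheta(a(U,W)).\tag{5}$$

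*Proof of Proposition III.2.* Let $|t|=1$, and let $T$ consist of one index of largest weight. We may assume $m>0$. Choose $r$ to be a small constant times $(\gamma/d)^3$, so that the last term in (5) is at most $m\gamma/(2d)$. Choose $c_1$ so that $\delta\le\gamma r^4/(4d)$.

If $m>r^4n$, then $\lambda_2\ge r^4/(2d)$, and the hypothesis gives $\Gamma(t)\ge0$.

Otherwise we use (5). Here $\Gamma(t_T)=0$. Also $e'(0)=-2\operatorname{Re}\operatorname{Tr}W^\dagger\log(UU^\dagger)U=0$, because $UU^\dagger$ is a product state and both families $\{X_i\}$, $\{Y_i\}$ are orthogonal. By (4), $t'$ has total weight at most $2m/r^4$ and second largest weight at least $m/d$. Hence
$$\Gamma(t)\ge m\Big(\frac\gamma d-\frac{2\delta}{r^4}-\frac\gamma{2d}\Big)\ge0.\qquad∎$$

In general $T$ contains several indices, and we must control the correlations in the output of $t_T$. For a real unit vector $u$, let $\rho=Z(u)Z(u)^\dagger$, $\omega=\rho_B\otimes\rho_{B'}$, and
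$$\Theta(u)=D(\rho\|\omega)+\operatorname{Tr}\rho\,(\log\rho-\log\omega)^2.$$

**Lemma III.4.** *Suppose that all nonzero weights of $u$ are at least $\kappa$, where $\kappa\le\frac12$.*

1. *We have $\Theta(u)\le K\kappa^{-2}\sqrt{\varphi(u)\varphi'(u)}$.*
2. *If $\varphi(u),\varphi'(u)\le1/n$ with $n\ge\kappa^{-20}$, then*
$$n\,\Theta(u)\le K\,\frac{\log^2(\kappa^{-1}\log n)}{\log n}.$$

The gain in part 2 is only logarithmic, which is why our threshold is exponentially small. A similar logarithm, arising from widely separated eigenvalues, determines the threshold in [13].

**Lemma III.5.** *Let $\varphi(t),\varphi'(t)\le1$, let $r\le\min(r_0,\frac1{2d})$, and let $T=\{l:\lambda_l\ge r^5\lambda_{\max}\}$. Put $\xi=n\,\Theta(t_T/\sqrt n)$. There is an $s$ with $s^2\le\frac12$ such that $t'=s\,t_T+t_{T^c}$ satisfies*
$$\Gamma(t)\ge\Gamma(t')+\tfrac12\big(\varphi(t_T)+\varphi'(t_T)\big)-K\big(\xi+\sqrt\xi+r^{1/3}\log^2(2+n)\big).\tag{6}$$
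*If $m=0$ then $s=0$. Otherwise (4) holds.*

### B. Proof of Theorem III.1

Let $t$ be the vector of nonzero Schmidt coefficients of $\Psi$. If $\varphi(t)=\varphi'(t)=0$, then $I(B;B')=0$ by Lemma III.4, and $\Gamma(t)\ge0$. Otherwise rescale $t$ so that $\max(\varphi(t),\varphi'(t))=1$.

We apply Lemma III.5 repeatedly and call each application a *step*. The second term on the right of (6) is the *gain* of the step, and the subtracted term is its *loss*. Weights never increase, so $\varphi$ and $\varphi'$ never increase.

Consider a step with $m>0$. By (4), the new largest weight is $s^2\lambda_{\max}$, and some weight outside $T$ is at least $m/d\ge r^5s^2\lambda_{\max}$. Thus the ratios $\lambda_l/\lambda_{\max}$ never decrease, and for fixed $r$ the set $T$ grows strictly.

*Choice of $r$.* Fix a marked pair $(i,k)$ with $\lambda_i\ge\lambda_k$, to be specified below. Let $L\ge d$ exceed a suitable universal constant. The *rule with parameter $L$* uses
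$$r=L^{-9}\ \text{ if }\lambda_i<L^{-45}\lambda_{\max},\qquad r=L^{-27}\ \text{ otherwise}.$$
Under this rule, $t=0$ is reached after at most $2d$ steps. In each step, Lemma III.4 applies to $t_T/\sqrt n$ with $\kappa=L^{-136}$.

As long as $k\notin T$, the weight $\lambda_k$ is unchanged and $\lambda_i\ge\lambda_k$ is preserved. This is clear if $i\notin T$. If $i\in T$, then $r=L^{-27}$ and $\lambda_i\ge L^{-45}\lambda_{\max}\ge r^2n$, so $s^2\lambda_i\ge m\ge\lambda_k$ by (4).

Consequently, in the first step with $k\in T$, both marked indices lie in $T$ and their smaller weight is the original $\lambda_k$. We say that this step *collects* the pair.

*Reduction to bounded weights.* Fix an admissible value $L_0$ of the parameter. While $\lambda_{\max}>e^{L_0}$, choose $L\in\{L_0,2L_0,4L_0,\dots\}$ with $e^L<\lambda_{\max}\le e^{2L}$, and perform a step using the rule with parameter $L$.

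In such a step $L\le\log n\le3L$ and $n\ge\kappa^{-20}$. Part 2 of Lemma III.4 gives $\xi\le K(\log L)^2/L$, so the loss is at most $KL^{-1/3}$. Each value of $L$ is used at most $2d$ times. Summing a geometric series, we reach a vector $t^\circ$, possibly zero, with
$$|t^\circ|^2\le d\,e^{L_0},\qquad\text{total loss}\le KL_0^{-1/3}.\tag{7}$$

We distinguish two cases using a threshold $\varrho\in(0,1)$ that depends only on $d$. Its value is fixed in the first case.

*Case 1: $\varphi(t)<\varrho$.* Mark a pair attaining $\varphi'(t)=1$. After reaching $t^\circ$, continue with the rule with parameter $L_0$ until $t=0$. In these last steps, part 1 of Lemma III.4 gives $\xi\le KL_0^{272}\sqrt\varrho$, and the remaining loss term is at most $K/L_0$.

First choose $L_0\le K$ so that these remaining terms and the loss in (7) sum to at most $\frac14$. Then choose $\varrho\ge1/K$ so that the terms containing $\xi$ in the last steps sum to at most $\frac14$. Some step collects the pair and gains at least $\frac12$. Hence $\Gamma(t)\ge0$.

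*Case 2: $\varphi(t)\ge\varrho$.* Mark a pair attaining $\varphi(t)$. Now choose $L_0\le K\gamma^{-3}$ so that the loss in (7) is at most $\gamma\varrho/4$. The hypothesis and (3) give
$$\Gamma(t^\circ)\ge\gamma\varphi(t^\circ)-\delta\,d\,e^{L_0}.$$
Either the pair has been collected, with gain at least $\varrho/2$, or $\varphi(t^\circ)\ge\varrho$. In both situations
$$\Gamma(t)\ge\gamma\varrho/4-\delta\,d\,e^{L_0},$$
which is nonnegative if $c_0$ is large enough. ∎

## IV. Channels with exactly additive Holevo information

### A. Approximately entanglement-breaking channels

For a channel $\mathcal M$, let $a_*(\mathcal M)$ be the minimum of $a_{12}$ over all orthonormal pairs of input vectors. It is positive exactly when $\mathcal M$ is not constant on the states of any two-dimensional subspace.

**Proposition IV.1.** *Let $\mathcal N$ be at distance $\varepsilon$ from an entanglement-breaking channel $\mathcal M$. Then $\mathcal N$ has property (SA) if $\varepsilon\le\exp(-d^c)$, and also if $\varepsilon\le(a_*(\mathcal M)/d)^c$.*

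*Proof.* The measurement in $\mathcal M$ prepares an ensemble on $A'$ with average $\Psi_{A'}$. Data processing gives $I(B;B')\le\chi_{\mathcal N'}(\Psi_{A'})$ for $\mathcal M$. By Lemma II.1,
$$\Gamma_{\mathcal N}(\Psi)\ge\chi_{\mathcal N}(\Psi_A)-\delta(\varepsilon),$$
and Theorem III.1 applies with $\gamma=1$.

Lemma II.1 and (3) also give $\Gamma_{\mathcal N}(\Psi)\ge a_*(\mathcal M)\lambda_2(\Psi)-2\delta(\varepsilon)$. The second claim then follows from Proposition III.2. ∎

### B. Approximately Hadamard channels

**Corollary IV.2.** *If $\mathrm{Had}(\mathcal N)$ or $\mathrm{Had}_{\deg}(\mathcal N)$ is at most $\exp(-d^c)$, then $\mathcal N$ has property (SA).*

*Proof.* Property (SA) holds for $\mathcal N$ if and only if it holds for $\mathcal N_c$. By continuity of Stinespring dilations [17], a suitable complement satisfies $\mathrm{EB}(\mathcal N_c)\le\sqrt{2\,\mathrm{Had}(\mathcal N)}$. Moreover $\mathrm{EB}(\mathcal N_c)\le\mathrm{Had}_{\deg}(\mathcal N)$, since $\mathcal E\circ\mathcal N$ is entanglement-breaking whenever $\mathcal E$ is. Proposition IV.1 places no restriction on the output dimension, so it applies to $\mathcal N_c$. ∎

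### C. Approximately covariant channels

We need King's theorem with a remainder term. We obtain it from his decomposition of $\mathcal D_p$ into phase-damping channels [5].

**Lemma IV.3.** *For $0\le p\le1$, we have $\Gamma_{\mathcal D_p}(\Psi)\ge\frac pd\,\chi_{\mathcal D_p}(\Psi_A)$.*

*Proof.* All pure inputs have the same output entropy $S_0$, so $\hat S_{\mathcal D_p}(\Psi_A)=S_0$. Put $E=\hat S_{\mathcal N'}(\Psi_{A'})$. Let $\mathcal P$ be complete dephasing in a Schmidt basis of $A$. Let $\mathcal P_f$ be complete dephasing in a basis $\{f_x\}$ obtained from the corresponding Fourier basis by a uniformly random diagonal unitary.

The channel $\Phi_f=(1-p)\,\mathrm{id}+p\mathcal P_f$ has a complement that measures $\{f_x\}$ and prepares pure states $e_x$ with pairwise overlaps $1-p$. The outcomes are uniform on $\Psi_A$, and $\frac1d\sum_xe_x$ has entropy $S_0$. The joint complementary output is $\frac1d\sum_xe_x\otimes\tau_x$, where the $\tau_x$ are outputs of $\mathcal N'_c$ on a pure-state ensemble for $\Psi_{A'}$. By concavity of conditional entropy, its entropy is at least $S_0+E$.

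The same lower bound therefore holds for the output of $\Phi_f\otimes\mathcal N'$. By concavity it holds for the output of $\Omega\otimes\mathcal N'$, where
$$\Omega=\mathbb E\,\Phi_f=\mathcal D_p+\tfrac pd(\mathrm{id}-\mathcal P).$$
Comparing diagonal and off-diagonal entries gives
$$\mathcal D_p=(1-w)\,\Omega+w\,\mathcal D_p\circ\mathcal P,\qquad w=\frac{p/d}{1-p+p/d}\ge\frac pd.$$
The joint output for $\mathcal D_p\circ\mathcal P$ is $\sum_i\lambda_i\mathcal D_p(|i\rangle\langle i|)\otimes Y_iY_i^\dagger$. Its entropy is at least
$$S(\mathcal D_p(\Psi_A))+E=S_0+\chi_{\mathcal D_p}(\Psi_A)+E.$$
One more use of concavity proves the claim. ∎

**Proposition IV.4.** *Let $0<p\le d/(d+1)$. Every channel within distance $(p/d)^c$ of $\mathcal D_p$ has property (SA).*

*Proof.* Pinsker's inequality gives $a_*(\mathcal D_p)\ge(1-p)^2/2$. By (3) and Lemmas II.1 and IV.3, a channel $\mathcal N$ at distance $\varepsilon$ satisfies
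$$\Gamma_{\mathcal N}(\Psi)\ge\frac{p}{2d(d+1)^2}\,\lambda_2(\Psi)-2\delta(\varepsilon).$$
Now apply Proposition III.2. ∎

*Proof of Theorem I.1.* Proposition IV.1 and Corollary IV.2 cover the first three parameters, with a common radius $\varepsilon_1=\exp(-d^c)$. Suppose that $\mathcal N$ is at distance $\varepsilon\le\varepsilon_1/2$ from $\mathcal D_p$.

- If $p\ge d/(d+1)$, then $\mathcal D_p$ is entanglement-breaking, because its Choi state is a separable isotropic state.
- If $p\le\varepsilon_1/2$, then $\mathcal N$ is within $\varepsilon_1$ of the identity, which is Hadamard.
- Otherwise Proposition IV.4 applies whenever $\varepsilon\le(\varepsilon_1/2d)^c$.

Enlarging the exponent in the theorem covers all three cases. ∎

## V. Application to particular channels

We consider analogues in arbitrary dimension of the two examples in [6]. Amplitude damping is replaced by an arbitrary channel $\mathcal A$.

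### A. Mixtures with depolarizing noise

Let $\mathcal N=q\mathcal A+(1-q)\mathcal D_p$ with $0<p<d/(d+1)$. Proposition IV.4 gives $C(\mathcal N)=\chi(\mathcal N)$ for all $q\le(p/d)^c$, uniformly in $\mathcal A$.

For $d\ge3$ and small $q$, the Choi state of $\mathcal N$ is entangled and has full rank. Thus $\mathcal N$ is neither entanglement-breaking nor Hadamard, and it satisfies none of the rank conditions of [11, 12]. For generic $\mathcal A$ it is not phase covariant. The noise level $p$ need not be small.

### B. Compositions with dephasing noise

Let $\mathcal N=\mathcal A\circ((1-p)\,\mathrm{id}+p\mathcal P)$, where $\mathcal P$ is complete dephasing and $0\le p\le1$.

Since $\mathcal A\circ\mathcal P$ is entanglement-breaking, $C(\mathcal N)=\chi(\mathcal N)$ holds for every $\mathcal A$ once $1-p\le\exp(-d^c)$. Since partial dephasing is Hadamard, the equality also holds for every $p$ once $\mathcal A$ is within $\exp(-d^c)$ of the identity.

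## VI. Concluding remarks and open problems

Entanglement-breaking, Hadamard, and depolarizing channels all lie in the interior of the set of channels with strongly additive Holevo information. Because we proved (SA), the minimum output entropy is also strongly additive in the same neighborhoods.

The counterexample of [13] violates (SA), and so does its complement. For large $d$, the counterexample has $\mathrm{Had}$, $\mathrm{Had}_{\deg}$, and $\mathrm{cov}$ at most $e^{-\Omega(d)}$, and its complement has $\mathrm{EB}$ at most $e^{-\Omega(d)}$. For each parameter, the best uniform threshold for (SA) thus lies between $e^{-\mathrm{poly}(d)}$ and $e^{-\Omega(d)}$. We do not know whether it is always $e^{-\Theta(d)}$.

We have not optimized the constants, and our radii are too small to be of numerical use. For moderate values of the parameters one still needs bounds such as (1). We also leave open whether the dynamic capacity region considered in [6] remains single-letter near Hadamard channels.

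## Appendix A: Distance estimates

For positive operators we use $D(\rho\|\sigma)=\operatorname{Tr}[\rho(\log\rho-\log\sigma)-\rho+\sigma]\ge0$. Inverses and logarithms are taken on supports. If $\sigma$ has eigenvalues $p_v$, define in its eigenbasis
$$\|X\|_\sigma^2=\sum_{v,w}\frac{|X_{vw}|^2}{\ell(p_v,p_w)},\qquad\ell(x,y)=\int_0^1x^sy^{1-s}\,ds\le\frac{x+y}2.$$
This is the Bogoliubov–Kubo–Mori metric. It is decreasing and homogeneous of degree $-1$ in $\sigma$, and
$$D(\rho\|\sigma)=\int_0^1(1-s)\,\|\rho-\sigma\|^2_{\sigma+s(\rho-\sigma)}\,ds.$$
As in [18], it follows that
$$D(\rho\|\sigma)\le\|\rho-\sigma\|_\sigma^2,\qquad\text{and}\qquad\|\rho-\sigma\|_\sigma^2\le4D(\rho\|\sigma)\ \text{ if }\rho\le2\sigma.\tag{A1}$$

The Bures distance $\beta(\rho,\sigma)$ is the minimum of $\|X-Y\|_2$ subject to $XX^\dagger=\rho$ and $YY^\dagger=\sigma$. Its square is jointly convex. The quantity $H=\|\sqrt\rho-\sqrt\sigma\|_2^2$ satisfies $\beta^2\le H\le2\beta^2$ [19]. For states we have the standard bounds
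$$\beta^2\le D(\rho\|\sigma),\qquad\beta^2\le2\sum_{v,w}\frac{|(\rho-\sigma)_{vw}|^2}{p_v+p_w}.\tag{A2}$$
Both follow from their classical versions and data processing, using a measurement that attains the fidelity.

We also use the Nussbaum–Szkoła representation [20]. Consider eigenvectors $\phi$ of $\rho$ and $\psi$ of $\sigma$, with eigenvalues $\tilde p$ and $p>0$. Give the pair the mass $p|\langle\phi|\psi\rangle|^2$, and put $y=\tilde p/p$. Then
$$D=\mathbb E[y\log y-y+1],\qquad H=\mathbb E(\sqrt y-1)^2.$$
If $\sigma$ is a state and $\rho\le c\sigma$, then $\mathbb E\,y^2=\operatorname{Tr}\rho^2\sigma^{-1}\lesssim1$. Splitting at $y=\tau\ge3$ gives $D\lesssim(H+1/\tau)\log\tau$. With $\tau=3+1/H$, we obtain
$$D(\rho\|\sigma)\lesssim\vartheta\big(\beta(\rho,\sigma)^2\big).\tag{A3}$$

We freely pad matrices with zero columns. A *complex structure* is a matrix $J$ with $J^\dagger=-J$ and $J^2=-1$.

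**Lemma A.1.**

1. *For orthonormal $U,W$ there is a complex structure $J$ with $\|W-UJ\|_2^2\lesssim a(U,W)$.*
2. *Suppose that $a_{ik},a'_{ik}\le a$ for all distinct $i,k\in I$. For orthonormal $U,W\in\operatorname{span}\{Z_i:i\in I\}$, there is a complex structure $J$ with $\|W-UJ\|_2^2\le Ka$.*

*Proof.* Put $\sigma_{ik}=\frac12(X_iX_i^\dagger+X_kX_k^\dagger)$. Let $O$ be a traceless contraction on $\operatorname{span}\{|i\rangle,|k\rangle\}$. Expanding $O$ in Pauli matrices and using (A1) gives
$$\|\mathcal N(O)\|^2_{\sigma_{ik}}\lesssim a_{ik}.\tag{A4}$$
Let $\sigma$ be the average of $X_iX_i^\dagger$ over $I$. Since $\sigma\ge\frac2d\sigma_{ik}$, we have $\sum_{i,k}\|X_iX_k^\dagger-\delta_{ik}\sigma\|_\sigma^2\le Ka$.

By (A1) and (A2), the Choi state $|I|^{-1}\sum_{i,k}|i\rangle\langle k|\otimes X_iX_k^\dagger$ has squared Bures distance at most $Ka$ from $|I|^{-1}\mathbb 1\otimes\sigma$. Uhlmann's theorem gives matrices $X_i^0$ with
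$$X_i^0X_k^{0\dagger}=\delta_{ik}\sigma,\qquad\|X_i-X_i^0\|_2^2\le Ka.$$

For part 1, apply this to the qubit-input channel with matrices $U,W$, so that $K$ is a constant. For part 2, apply it to both channels and replace each $Z_i$ by $X_i^0\otimes Y_i^0$. In both cases we obtain approximations $U^0=\sqrt\tau R_0$ and $W^0=\sqrt\tau R_1$ of the required accuracy. Here $\tau$ is a state, and $R_0,R_1$ are partial isometries onto its support with orthogonal initial spaces. The matrix
$$J=R_0^\dagger R_1-R_1^\dagger R_0+\mathrm i\,(1-R_0^\dagger R_0-R_1^\dagger R_1)$$
is a complex structure with $U^0J=W^0$. ∎

## Appendix B: Proof of Lemma III.3

Heinävaara [21] proved that for Hermitian matrices $P,Q$ there is a positive measure $\mu$ on $\mathbb R^2$ such that
$$\operatorname{Tr}|sP+zQ|^\alpha=\alpha(\alpha+1)\int|sx+zy|^\alpha\,d\mu(x,y)$$
for all real $s,z$ and all $\alpha>0$. This measure has been applied to entropies in [22, 23].

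Let $F(X)=-\operatorname{Tr}XX^\dagger\log XX^\dagger$ and $f(x)=-x^2\log x^2$. Both are continuously differentiable. Apply the identity to the Hermitian dilations of matrices $X,V$, differentiate at $\alpha=2$, and rescale $\mu$. This gives
$$F(X+zV)=\int f(x+zy)\,d\mu+(\text{a quadratic polynomial in }z),\qquad\int y^2\,d\mu=\|V\|_2^2.\tag{B1}$$
All positive moments of $\mu$ are finite, which justifies differentiating under the integral.

**Lemma B.1.** *For $r\le r_0$ there is a symmetric probability measure $\pi_r$ on $\{r^2\le|z|\le r\}$ such that every $h(z)=F(X+zV)$ satisfies*
$$q_h(\eta)\ge\int q_h\,d\pi_r-c\,r^{1/3}\|V\|_2^2\qquad\text{for }0<|\eta|\le r^2.$$

*Proof.* Quadratic polynomials contribute equally to both sides. By (B1) and scaling, it suffices to treat $h(z)=f(z-x)$, with error $cr^{1/3}$. Let $\mathsf S$ have density $2(1-s)$ on $[0,1]$. Taylor's formula gives
$$q_h(z)=-3-2\,\mathbb E\log|\mathsf Sz-x|.$$

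Put $\tau=r^{3/2}$ and $\nu(y)=\frac1{2\pi\tau}\log(1+\tau^2/y^2)$. This is the average of the centered Cauchy densities with scale $t\in[0,\tau]$. Let $\mathsf Z$ be independent of $\mathsf S$, with probability density
$$\tfrac12z^2\nu''(z)=\frac{\tau(3z^2+\tau^2)}{2\pi(z^2+\tau^2)^2}.$$
Then $\mathsf{SZ}$ has density $\nu$, since $\int_y^\infty(z-y)\nu''(z)\,dz=\nu(y)$ for $y>0$.

A Cauchy variable $\mathsf Y$ of scale $t$ satisfies $\mathbb E\log|\mathsf Y-x|=\frac12\log(x^2+t^2)$. Also $(|x|+r^2)^2\le(x^2+t^2)(1+r^4/t^2)$. Hence $\Lambda=\log|\mathsf{SZ}-x|-\log(|x|+r^2)$ satisfies
$$\mathbb E\Lambda\ge-\frac1{2\tau}\int_0^\infty\log(1+r^4/t^2)\,dt=-\frac\pi2\sqrt r.$$
On $\{|\mathsf Z|<r^2\}$ we have $\Lambda\le0$. On $\{|\mathsf Z|>r\}$ we have $\Lambda\le\log(|\mathsf Z|/r^2)$, which contributes at most $c\sqrt r\log(e/r)$ to the expectation. Both events have probability at most $c\sqrt r$.

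Let $\pi_r$ be the law of $\mathsf Z$ conditioned on neither event occurring. For small $r_0$, the conditional mean of $\Lambda$ is at least $-cr^{1/3}$. Since $\log|\mathsf S\eta-x|\le\log(|x|+r^2)$, the claim follows. ∎

Applying Lemma B.1 directly to $U+zW$ would give an error that does not vanish with $a=a(U,W)$. We therefore first remove the part of $W$ that acts only on the environment.

*Proof of Lemma III.3.* Take $J$ from Lemma A.1, and put $V=W-UJ$ and $\bar a=\vartheta(a)$. Then $\|V\|_2^2\lesssim a$. Identify $\zeta=x+yJ$ with a point of the plane, and define
$$\rho_\zeta=(U+V\zeta)(U+V\zeta)^\dagger,\quad G(\zeta)=D(\rho_\zeta\|\sigma),\quad R(\zeta)=G(\zeta)-G(0)-\nabla G(0)\cdot\zeta.$$
For $|\zeta|\le2$, the identity $U+V\zeta=U(1-J\zeta)+W\zeta$ gives $\rho_\zeta\le c\sigma$. Also $\beta(\rho_\zeta,\sigma)^2\lesssim a$. By (A3), $0\le G\lesssim\bar a$ on this disc.

*Regularity of $R$.* The function $-G(\zeta)$ differs from $F(U+V\zeta)$ by a quadratic polynomial. Apply Lemma B.1 with $r=r_0\le\frac12$, at any point of the unit disc and in any direction. The linear term averages to zero by symmetry of $\pi_{r_0}$, so the right-hand side is at least $-c\bar a$. Hence $R-c\bar a|\zeta|^2$ is concave on the unit disc. In particular, $R(\zeta)\le c\bar a|\zeta|^2$.

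For a lower bound, put $v=\|V\|_2^2$. Convexity of $D$, operator monotonicity of the logarithm, and nonnegativity of relative entropy give
$$\begin{aligned}\tfrac12\big(R(\zeta)+R(-\zeta)\big)&\ge\int_0^{|\zeta|^2}\operatorname{Tr}VV^\dagger\big(\log(\rho_0+uVV^\dagger)-\log\sigma\big)\,du\\&\ge\int_0^{|\zeta|^2}v\log(uv)\,du.\end{aligned}$$
Thus $|R(\zeta)|\lesssim\bar a|\zeta|^2\log(e/|\zeta|)$ on the unit disc.

A concave function bounded in absolute value by $M$ on a disc of radius $2|z|$ is $(2M/|z|)$-Lipschitz on the concentric disc of radius $|z|$. So $R$ has Lipschitz constant $c\bar a|z|\log(e/|z|)$ on that disc, for $|z|\le\frac12$.

*Comparison with $e$.* Put $\zeta(z)=(z-z^2J)/(1+z^2)$. Then
$$(U+zW)(1-zJ)=(1+z^2)\big(U+V\zeta(z)\big),$$
so $e(z)=(1+z^2)S(\rho_{\zeta(z)})$. Since $(1+z^2)\zeta(z)$ is quadratic in $z$, the function $e(z)+(1+z^2)R(\zeta(z))$ is a quadratic polynomial. Moreover $|\zeta(z)|\le|z|$ and $|\zeta(z)-z|\le z^2$. The bounds on $R$ therefore give
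$$q_e(z)=\text{const}-\frac{R(z)}{z^2}+O\big(\bar a|z|\log(e/|z|)\big).$$
Up to a constant, $-R(z)/z^2$ equals $q_h(z)$ for $h(z)=F(U+zV)$. Lemma B.1 now yields $q_e(\eta)\ge\int q_e\,d\pi_r-cr^{1/3}\bar a$. Choose $z$ in the support of $\pi_r$ at which $q_e$ is at most its mean. ∎

## Appendix C: Proof of Lemma III.4

Write $\mu_i=u_i^2$, and let $p_v$ be the nonzero eigenvalues of $\rho_B$. For an operator $X$ on $B$, put $x_{vw}=|X_{vw}|^2$ and
$$N_X=\sum\frac{x_{vw}}{\sqrt{p_vp_w}},\qquad R_X=\sum\frac{x_{vw}}{p_w},\qquad h_X=\sum\frac{x_{vw}}{\theta p_v+p_w},$$
with $\theta>1$ chosen below. We use the same notation on $B'$ and $BB'$, relative to $\rho_{B'}$ and $\omega$.

*Reduction to quadratic quantities.* In the representation of Appendix A for the pair $(\rho,\omega)$,
$$\Theta=\mathbb E[y\log y-y+1+y\log^2y]\lesssim\mathbb E\big[(\sqrt y-1)^2\log^2(2+y)\big].$$
The Cauchy–Schwarz inequality gives
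$$\mathbb E\big[(\sqrt y-1)^2(\sqrt y+\tfrac12)\big]=\operatorname{Tr}\rho^{3/2}\omega^{-1/2}-1\le\sqrt{1+N_{\rho-\omega}}-1.$$
For $\tau\ge2$ we have $\log^2(2+y)\lesssim\log^2\tau+\tau^{-1/4}\sqrt y$. Therefore
$$\Theta\lesssim N_{\rho-\omega},\qquad\Theta\lesssim\beta(\rho,\omega)^2\log^2\tau+\tau^{-1/4}N_{\rho-\omega}.\tag{C1}$$

The difference $\rho-\omega$ is a sum of at most $2d^2$ terms $\alpha X\otimes Y$ or their adjoints, where $X=\mathcal N(O)$ and $Y=\mathcal N'(O)$. For each pair of distinct indices with $\mu_i\ge\mu_k>0$, the terms are
$$O=|k\rangle\langle i|,\ \ \alpha=u_iu_k,\qquad\text{and}\qquad O=|i\rangle\langle i|-|k\rangle\langle k|,\ \ \alpha=\mu_i\mu_k.$$
By the triangle inequality, it suffices to estimate one such term.

Put $\sigma=\sigma_{ik}$. We have $\rho_B\ge2\kappa\sigma$ and $\rho_B\ge\mu_lX_lX_l^\dagger$ for every $l$. With (A4), these give
$$\|X\|^2_{\rho_B}\lesssim a_{ik}/\kappa,\qquad R_X,R_{X^\dagger}\le4/\kappa,\qquad\alpha^2R_X\le4\mu_k.\tag{C2}$$
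The same bounds hold for $Y$, with $a'_{ik}$ in place of $a_{ik}$.

*Part 1.* By Cauchy–Schwarz, $N_X^2\le\|X\|^2_{\rho_B}(R_X+R_{X^\dagger})\lesssim a_{ik}/\kappa^2$. Since $N_{X\otimes Y}=N_XN_Y$ and $\alpha^2\le\mu_k$, we obtain
$$N_{\rho-\omega}\le K\kappa^{-2}\sqrt{\varphi(u)\varphi'(u)}.\tag{C3}$$
Now use the first bound in (C1).

*Part 2.* Take $\theta=n^{1/4}$, so that $\kappa\theta\ge n^{1/5}$. We first show that
$$h_X\lesssim\frac{a_{ik}}{\log(\kappa\theta)}+\frac{\beta(\rho_B,\sigma)^2}{\kappa^2\theta}.\tag{C4}$$
Let $Q_{vw}=X_{vw}/(\theta p_v+p_w)$. Then
$$h_X=\operatorname{Tr}Q^\dagger X=\theta\operatorname{Tr}Q^\dagger\rho_BQ+\operatorname{Tr}Q\rho_BQ^\dagger.$$
Put $M=2/(\kappa\sqrt\theta)$, and let $\Pi$ be the spectral projector of $Q^\dagger Q$ for $(M^2,\infty)$. Then $\operatorname{Tr}\Pi\rho_B\le h_X/M^2$. Complete positivity gives $X=\sigma^{1/2}\tilde X\sigma^{1/2}$ with $\|\tilde X\|_\infty\le2$. Hence
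$$|\operatorname{Tr}(Q\Pi)^\dagger X|\le2\|\sigma^{1/2}Q\|_2\,\|\sigma^{1/2}\Pi\|_2\le\frac{h_X}{\kappa M\sqrt\theta}=\frac{h_X}2.$$
Thus $Q_0=Q(1-\Pi)$ satisfies $|\operatorname{Tr}Q_0^\dagger X|\ge h_X/2$ and $\|Q_0\|_\infty\le M$.

The integral formula for $\ell$ gives $\ell(x,y)\le(\kappa\theta x+y)/\log(\kappa\theta)$. By Cauchy–Schwarz in the eigenbasis of $\sigma$,
$$\frac{h_X^2}4\le\frac{\|X\|_\sigma^2}{\log(\kappa\theta)}\Big(\kappa\theta\operatorname{Tr}Q_0^\dagger\sigma Q_0+\operatorname{Tr}Q_0\sigma Q_0^\dagger\Big).$$
The first term in the bracket is at most $h_X/2$. Using factorizations of $\rho_B$ and $\sigma$ that attain their Bures distance, the second is at most $2h_X+2M^2\beta(\rho_B,\sigma)^2$. Together with (A4), this proves (C4).

Both $\rho_B$ and $\sigma$ are mixtures of the states $X_lX_l^\dagger$ with $\mu_l\ge\kappa$. Any two of these states have squared Bures distance at most $4/(\kappa n)$. By joint convexity, $\beta(\rho_B,\sigma)^2\le4/(\kappa n)$.

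By (A2), it remains to bound
$$\Sigma=\alpha^2\sum\frac{x_{vw}\,y_{v'w'}}{p_vp'_{v'}+p_wp'_{w'}},$$
where $y_{v'w'}=|Y_{v'w'}|^2$ and the $p'_{v'}$ are the eigenvalues of $\rho_{B'}$. We split the sum into three parts.

- Terms with $p'_{v'}\ge\theta p'_{w'}$ contribute at most $\alpha^2R_Yh_X$.
- Terms with $p_v\ge\theta p_w$ contribute at most $\alpha^2R_Xh_Y$.
- In all other terms, the denominator is at least $(p_v+p_w)(p'_{v'}+p'_{w'})/(4\theta^2)$.

Using (C2), (C4), and $\mu_ka_{ik},\mu_ka'_{ik}\le1/n$, we find
$$\Sigma\lesssim\frac1{n\log n}+\frac1{\kappa^3\theta n}+\frac{\theta^2}{\kappa^4n^2}\lesssim\frac1{n\log n}.$$
So $\beta(\rho,\omega)^2\le K/(n\log n)$. Inserting this and (C3) into (C1), with $\tau=(\kappa^{-2}\log n)^4$, proves part 2. ∎

## Appendix D: Proof of Lemma III.5

By (2) and (3), $\Gamma(t_T)\ge\varphi(t_T)+\varphi'(t_T)-\xi$. This settles the case $m=0$. Otherwise $m/n\le dr^5\le r^4/2$, so (4) and (5) hold with $s^2\le\frac12$. We bound the last two terms of (5).

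*The linear term.* Let $\rho=UU^\dagger$ and $P=\log\rho-\log\rho_B\otimes\mathbb 1-\mathbb 1\otimes\log\rho_{B'}$. Then $\|PU\|_2^2\le\xi/n$. An operator acting only on $B$, or only on $B'$, has zero matrix element between distinct $Z_i$ and $Z_j$. Hence
$$\sqrt m\,e'(0)=-2\sum_{j\notin T}t_j\operatorname{Re}\operatorname{Tr}Z_j^\dagger PU.$$
All pairs in $T\cup\{j\}$ have $a_{ik},a'_{ik}\le1/\lambda_j$. Lemma A.1 gives $Z_j=UJ_j+V_j$ with $\|V_j\|_2^2\le K/\lambda_j$. Since $J_j$ is anti-Hermitian, $\operatorname{Re}\operatorname{Tr}(UJ_j)^\dagger PU=0$. Cauchy–Schwarz now gives
$$\sqrt{nm}\,|e'(0)|\le K\sqrt\xi.$$

*The last term.* A unit vector in the complex span of $U,W$ has the form $Z(u)$ with $|u_l|^2\le\lambda_l/m$ for all $l$. Order its nonzero coefficients by decreasing modulus, and let $U_k$ be the normalized sum of the first $k$ terms.

All pairs among the first $k$ indices have $a_{il},a'_{il}\le1/(m|u_k|^2)$. By Lemma A.1, there is a complex structure $J$ with
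$$U_k=U_{k-1}(\cos\phi+J\sin\phi)+V\sin\phi,\qquad\sin^2\phi\le d|u_k|^2,\qquad\|V\|_2^2\le\frac K{m|u_k|^2}.$$
The factor $\cos\phi+J\sin\phi$ is unitary, so the outputs of $U_{k-1}$ and $U_k$ have Bures distance at most $K/\sqrt m$. Summing over $k$, the output of $Z(u)$ is within $K/\sqrt m$ of $Z_lZ_l^\dagger$, where $l$ maximizes $|u_l|$.

This index has $\lambda_l\ge m/d$. Any two such indices have $a_{ll'},a'_{ll'}\le d/m$, so by Lemma A.1 their outputs are also within $K/\sqrt m$ of each other. Thus all outputs of unit vectors in the span of $U,W$ lie within Bures distance $K/\sqrt m$ of one another.

Joint convexity and (A3) give $a(U,W)\lesssim\vartheta(K/m)$. Consequently
$$m\,\vartheta(a(U,W))\le K\log^2(2+m)\le K\log^2(2+n).$$
Substituting both bounds into (5) proves (6). ∎
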